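\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Oh}{\mathcal{O}}
\begin{document}

\title{Standing waves in near-parallel vortex filaments by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Craig, Garc\'{\i}a-Azpeitia and Yang used a Nash-Moser scheme to construct
standing waves of $n$ co-rotating near-parallel vortex filaments, for
amplitudes in a Cantor set of asymptotically full measure. We prove their
theorem with one application of the contraction mapping theorem. The
nonlinearity depends only on the complex conjugate of the unknown. As a
consequence, the small divisors cause no loss of derivatives in a Banach
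algebra that weights positive and negative time frequencies differently. The
proof gives the measure estimate and the Whitney regularity as well. It
applies to every irrational frequency of rotation, with no diophantine
condition and no exceptional value.
\end{abstract}

\section*{Introduction}

Klein, Majda and Damodaran \cite{KMD95} describe $n$ almost vertical vortex
filaments of unit circulation by curves $(u_j(t,s),s)\in\mathbb{C}\times
\mathbb{R}$ that obey
\begin{equation}
\partial_t u_j=i\Big(\partial_{ss}u_j+\sum_{l\neq j}\frac{u_j-u_l}{|u_j-u_l|^2}\Big),
\qquad j=1,\dots,n. \label{fp}
\end{equation}
For the initial value problem see \cite{KPV03,BaMi12}. Straight filaments
placed in a central configuration rotate rigidly with some frequency $\omega$.
Craig, Garc\'{\i}a-Azpeitia and Yang \cite{CGY} showed that standing waves
bifurcate from this motion when $\omega$ is diophantine and differs from one
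exceptional value. Their proof, the only one we know, follows Craig and Wayne
\cite{CrWa93}. It combines a Lyapunov-Schmidt reduction, a Nash-Moser
iteration, multiscale resolvent estimates, and an excision of parameters at
every step. The later constructions by contraction in \cite{Ga17,CrGa19}
concern circulations of opposite signs and rational frequencies, where small
divisors do not arise.

We give a short proof of the theorem of \cite{CGY} under weaker hypotheses.
The complete statement is Theorem~\ref{main}. For the filaments it says the
following.

\begin{theorem}
\label{filaments}Let $n\geq2$, and let $a_1,\dots,a_n$ be distinct points of
$\mathbb{C}$ with
\begin{equation}
\omega a_j=\sum_{l\neq j}\frac{a_j-a_l}{|a_j-a_l|^2}, \label{cc}
\end{equation}
where $\omega$ is an irrational real number. For $r$ in a Cantor set of
density one at $0$, the system \eqref{fp} has solutions
\begin{equation}
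u_j(t,s)=a_je^{i\omega t}\big(1+u(\Omega(r)t,s;r)\big). \label{ansatz}
\end{equation}
Here $u$ is analytic and $2\pi$-periodic in both variables,
$\Omega(r)=\Omega_0+\Oh(r^2)$ with $\Omega_0=\sqrt{1+2\omega}$, and
$u(t,s;r)=r\cos s\,(\cos t-i\Omega_0\sin t)+\Oh(r^2)$.
\end{theorem}

The proof rests on one observation. Small divisors occur only at modes
$e^{-ijt}\cos ks$ with $j>0$, and for most $\Omega$ they cost at most a factor
$j$. The nonlinearity has the form $\overline{g(u)}$, so it forces such a mode
through the coefficient of $e^{+ijt}\cos ks$ in $g(u)$. On positive
frequencies the linear operator is elliptic and gains a factor $j$. We
therefore use the Fourier weight $1+\max(j,0)$. This weight is
submultiplicative, so the gain survives the nonlinearity and pays for the
loss. To obtain the measure estimate of \cite{CGY}, we also correct each small
divisor once, by second order perturbation theory. No induction on scales is
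needed, and no bifurcation equation is left to solve.

Several ingredients come from earlier work. Bambusi \cite{Ba00} showed that a
contraction can replace Newton's method under a strong nonresonance condition,
as for beam equations. That conjugate nonlinearities such as $\bar u^2$ behave
well is familiar from the Cauchy theory \cite{KPV96}. The symmetry class is
that of \cite{CGY}. The separation of singular sites, their treatment by a
Schur complement, and the use of cutoffs for Whitney regularity go back to
\cite{CrWa93,CGY}. A different way to avoid Nash-Moser schemes, by
paradifferential calculus, is developed in \cite{De11,AlSh23}. We have not
seen the one-sided weight used for this purpose. No result of these papers is
used below.

Section 1 reduces \eqref{fp} to a scalar equation. Section 2 introduces the
algebra and solves the equation, assuming three properties of the linearized
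operator. Section 3 proves two of them, including the estimate of the inverse.
Section 4 treats the regularity in $r$, the measure of the good parameters,
and the curvature of the branch.

\section{Central configurations and the scalar equation}

Multiplying \eqref{cc} by $\bar a_j$ and summing gives
$\omega\sum|a_j|^2=n(n-1)/2$, so $\omega>0$. By \eqref{cc}, the functions
\eqref{ansatz} solve \eqref{fp} if $v=1+u$ has no zeros and satisfies
$-i\Omega v_t-v_{ss}+\omega v-\omega/\bar v=0$. This equation reads
\begin{equation}
f(u;\Omega):=-i\Omega u_t-u_{ss}+\omega(u+\bar u)-g(\bar u)=0,\qquad
g(z)=\frac{\kappa z^2}{1+z}, \label{f}
\end{equation}
with $\kappa=\omega$. In the arXiv text of \cite{CGY} the map $f$ is printed
with $\kappa=-\omega$. We allow both signs.

We look for solutions with the symmetries
\begin{equation}
u(t,s)=u(t,-s)=\bar u(-t,s)=u(t+\pi,s+\pi). \label{sym}
\end{equation}
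For such $u$, replacing $t$ by $-t$ turns \eqref{f} into
\begin{equation}
Du=g(u),\qquad (Du)(t,s):=(-i\Omega u_t-u_{ss}+\omega u)(-t,s)+\omega u(t,s).
\label{eq}
\end{equation}
The operator $D=D(\Omega)$ is complex linear, and it is affine in $\Omega$. We
write $D_0=D(\Omega_0)$ and $D'=\partial_\Omega D$.

\section{The contraction method}

The next theorem contains Theorem 2 of \cite{CGY}, and by Section 1 it implies
Theorem~\ref{filaments}.

\begin{theorem}
\label{main}Let $\omega>0$ be irrational and $\kappa=\pm\omega$. There are
$r_0,C>0$ and a Cantor set $\mathcal{C}\subset[0,r_0]$ with
\[
|\mathcal{C}\cap[0,\rho]|\geq\rho(1-C\rho)\qquad(0<\rho\leq r_0),
\]
such that for every $r\in\mathcal{C}$ the equation $f(u;\Omega)=0$ has a
solution of the form
\[
u(t,s;r)=r\cos s\,(\cos t-i\Omega_0\sin t)+\Oh(r^2),\qquad
\Omega(r)=\Omega_0+\Omega_2r^2+\Oh(r^4),
\]
where $\Omega_0=\sqrt{1+2\omega}$ and $\Omega_2<0$. The solutions are
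$2\pi$-periodic in $t$ and $s$, are analytic in a strip independent of $r$,
and satisfy \eqref{sym}. They are Whitney smooth in $r$: the map
$r\mapsto(u,\Omega)$ is the restriction to $\mathcal{C}$ of a $C^\infty$ map
from $[0,r_0]$ to $X_1\times\mathbb{R}$, with $X_1$ as defined below.
\end{theorem}

Throughout, $1\leq\Omega\leq2\Omega_0$. The positive constants $c$ and $C$ do
not depend on $r$ or on the Fourier mode, and they remain valid when $r_0$ is
decreased, which we do finitely many times. The symbol $\Oh(r^\infty)$ means
$\Oh(r^N)$ for every $N$.

For $\sigma>0$ let $X_\sigma$ be the space of series
$u=\sum u_{j,k}e^{i(jt+ks)}$, over $(j,k)\in\mathbb{Z}^2$ with $j+k$ even,
such that $u_{j,-k}=u_{j,k}\in\mathbb{C}$ and
\[
\|u\|_\sigma=\sum(1+j_+)\,e^{\sigma(|j|+|k|)}|u_{j,k}|<\infty,\qquad
j_+=\max(j,0).
\]
Since $1+(j+j')_+\leq(1+j_+)(1+j'_+)$, we have
$\|uv\|_\sigma\leq\|u\|_\sigma\|v\|_\sigma$. So $X_\sigma$ is a Banach algebra
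of analytic functions, and $g$ is an analytic map on its open unit ball. We
call $u$ \emph{symmetric} if its coefficients are real, which is equivalent to
\eqref{sym}.

A \emph{site} is a pair $x=(j,k)$ of nonnegative integers with $j+k$ even. Let
$V_x$ be the span of $e_x^\pm=e^{\pm ijt}\cos ks$. The space $X_\sigma$ is the
$\ell^1$ sum of the $V_x$. Hence the norm of an operator that preserves each
$V_x$ is the supremum of the norms of its blocks, and it does not depend on
$\sigma$. We consider $D$ on the domain $\{u\in X_\sigma:Du\in X_\sigma\}$.
Its block $D_x$ is the number $k^2+2\omega$ if $j=0$. For $j\geq1$, in the
basis $(e_x^+,e_x^-)$,
\[
D_x=\begin{pmatrix}\omega&p_x^-\\ p_x^+&\omega\end{pmatrix},\qquad
p_x^\pm=k^2+\omega\pm\Omega j,
\]
with determinant
\[
d_x=\omega^2-p_x^+p_x^-=\Omega^2j^2-k^4-2\omega k^2 .
\]
The following estimate of the adjugate matrix is the reason for the weight.

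\begin{lemma}
\label{key}For $j\geq1$ we have $\|\operatorname{adj}D_x\|\leq C(1+|d_x|)$.
\end{lemma}

\begin{proof}
Since $\|e_x^+\|_\sigma=(1+j)\|e_x^-\|_\sigma$, it is enough to bound
$(1+j)|p_x^-|$ and $p_x^+/(1+j)$. From $p_x^+\geq j$ we get
$(1+j)|p_x^-|\leq2|p_x^+p_x^-|\leq2(\omega^2+|d_x|)$. From
$p_x^+=p_x^-+2\Omega j$ we get $p_x^+/(1+j)\leq|p_x^-|+2\Omega$.
\end{proof}

Thus $D^{-1}$ is bounded on $X_\sigma$ whenever the $d_x$ are bounded away
from zero. In an unweighted algebra the block $D_x^{-1}$ would have norm at
least $j/|d_x|$.

\subsection*{The approximate solution}

Because $\omega$ is irrational,
\begin{equation}
d_x(\Omega_0)=(j^2-k^4)+2\omega(j^2-k^2)\neq0\qquad\text{for }j\geq1,\
x\neq(1,1). \label{nonres}
\end{equation}
On $V_{(1,1)}$ the operator $D_0$ has rank one, and its kernel is spanned by
\[
U_1=\cos s\,(\cos t-i\Omega_0\sin t).
\]
Let $\langle\cdot\rangle$ denote the mean over the torus. The form of the
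blocks shows that $\langle u\,Dv\rangle=\langle v\,Du\rangle$. Also
$D'U_1=-\cos s\,(\Omega_0\cos t+i\sin t)$. Therefore
\begin{equation}
\langle U_1D_0v\rangle=0\ \text{ for all }v,\qquad
\langle U_1D'U_1\rangle=-\Omega_0/2, \label{transv}
\end{equation}
and $D'U_1$ is not in the range of $D_0$.

Let $\mathcal{P}_m$ be the set of symmetric trigonometric polynomials whose
modes satisfy $|j|,|k|\leq m$ and $j\equiv m\pmod 2$. Then
$\mathcal{P}_l\mathcal{P}_m\subset\mathcal{P}_{l+m}$ and
$\mathcal{P}_m\subset\mathcal{P}_{m+2}$, and $D_0$ and $D'$ preserve
$\mathcal{P}_m$.

\begin{lemma}
\label{approx}There are $C^\infty$ functions $\Omega(r)\in\mathbb{R}$ and
$U(r)\in X_3$, with $U(r)$ symmetric, whose Taylor series at $0$ are
$\sum_{m\geq0}\Omega_mr^m$ and $\sum_{m\geq1}U_mr^m$, where
$U_m\in\mathcal{P}_m$ and $\Omega_m=0$ for odd $m$, such that
\[
E(r):=D(\Omega(r))U(r)-g(U(r))
\]
and all its derivatives are $\Oh(r^\infty)$ in $X_2$.
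\end{lemma}

\begin{proof}
We first construct the Lindstedt series. At order $r^m$, $m\geq2$, equation
\eqref{eq} reads $D_0U_m+\Omega_{m-1}D'U_1=h_m$, where $h_m$ is determined by
the earlier terms and lies in $\mathcal{P}_m$ by induction. By \eqref{nonres}
and \eqref{transv}, it has a solution with $U_m\in\mathcal{P}_m$ and
$\Omega_{m-1}$ real. For even $m$ the site $(1,1)$ does not occur in $h_m$, so
$\Omega_{m-1}=0$.

By Borel's lemma, every formal power series with coefficients in a Banach
space is the Taylor series of a $C^\infty$ function. This gives $U(r)$ and
$\Omega(r)$. Since $D_0$ and $D'$ are bounded from $X_3$ to $X_2$, the
function $E$ is smooth near $0$ with values in $X_2$, and its Taylor series
vanishes.
\end{proof}

For later use we record the equations of orders two and three:
\begin{equation}
D_0U_2=\kappa U_1^2,\qquad D_0U_3+\Omega_2D'U_1=\kappa(2U_1U_2-U_1^3).
\label{orders}
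\end{equation}
Proposition~\ref{twist} deduces from these alone that $\Omega_2<0$. From now on
$\Omega=\Omega(r)$; the frequency will not be corrected again.

\subsection*{The fixed point}

At resonant values of $r$ we modify $D$ by a small diagonal term, so that the
equation can be solved for all $r$ at once.

\begin{proposition}
\label{linear}If $r_0$ is small, there are bounded diagonal operators $W(r)$,
$0<r\leq r_0$, such that $H(r)=D(\Omega(r))+W(r)$ has the following
properties.
\begin{description}
\item[(h1)] If $1\leq\sigma\leq2$ and $\|b\|_\sigma\leq r^4$, then
$H-g'(U)-b$ has an inverse on $X_\sigma$ of norm at most $Cr^{-3}$. Here
functions act by multiplication.
\item[(h2)] For $\sigma'<\sigma$, the map
$H:(0,r_0]\to\mathcal{L}(X_\sigma,X_{\sigma'})$ is $C^\infty$, and each of its
derivatives is bounded by a constant times a power of $1/r$.
\item[(h3)] $W(r)=0$ outside a relatively open set
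$\mathcal{B}\subset(0,r_0]$, and $|\mathcal{B}\cap[0,\rho]|\leq C\rho^2$ for
$\rho\leq r_0$.
\end{description}
\end{proposition}

We prove (h1) and (h2) in Section 3, and (h3) in Section 4.2. Granting them,
we solve
\begin{equation}
\Psi(r,w):=Hw-g(U+w)+g(U)+E=0. \label{psi}
\end{equation}
With $A=H-g'(U)$, this is the fixed point equation
\[
w=A^{-1}\big(g(U+w)-g(U)-g'(U)w-E\big).
\]
On the ball $\|w\|_2\leq r^5$ the right side has Lipschitz constant at most
$Cr^{-3}r^5$, by (h1). Its value at $w=0$ is $\Oh(r^\infty)$. For small $r_0$
it is therefore a contraction of this ball, and its fixed point satisfies
\begin{equation}
\|w(r)\|_2=\Oh(r^\infty). \label{wsmall}
\end{equation}
If $r\notin\mathcal{B}$, then $W=0$. In that case $A$ has real matrix entries,
the iterates of $0$ are symmetric, and $u=U+w$ is a symmetric solution of
\eqref{eq}. Hence $f(u;\Omega(r))=0$.

\section{Estimate of the inverse}

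\begin{definition}
Fix $d_*\in(0,\omega/2]$. A site $x=(j,k)$ is \emph{singular} for $\Omega$ if
$j\geq1$ and $|d_x(\Omega)|<d_*$. All other sites are \emph{regular}.
\end{definition}

\begin{lemma}
\label{sep}One can choose $d_*$ so that, for all $\Omega$ near $\Omega_0$,
distinct singular sites $(j,k)$ and $(j',k')$ satisfy
$\max(|j-j'|,|k-k'|)>3$.
\end{lemma}

\begin{proof}
Let $x=(j,k)$ and $y=(j',k')$ be distinct sites at distance at most $3$, with
$j,j'\geq1$ and $|d_x|,|d_y|<\omega/2$. Since $p^+p^-=\omega^2-d$, both
$|p_x^-|$ and $|p_y^-|$ are at most $C/(j+k)$. Thus $k^2\geq j-C$ and
\[
|k^2-k'^2-\Omega(j-j')|\leq C/(j+k).
\]
The left side is at least $1$ if $k=k'$, and at least $k-3\Omega$ otherwise.
So $x$ and $y$ belong to a finite set that does not depend on $\Omega$. By
\eqref{nonres}, if $d_*$ is small and $\Omega$ is near $\Omega_0$, no site of
this set other than $(1,1)$ is singular.
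\end{proof}

We fix such a $d_*$. Let $P_x$ be the coordinate projection onto $e_x^-$, and
let $P$ be the sum of the $P_x$ over the singular sites. At a singular site,
\[
D_x+P_x=\begin{pmatrix}\omega&p_x^-\\ p_x^+&\omega+1\end{pmatrix}
\]
has determinant $\omega+d_x\geq\omega/2$. Lemma~\ref{key}, applied at singular
and at regular sites, shows that $G=(D+P)^{-1}$ exists, with
\begin{equation}
\|G\|\leq C,\qquad P_xGP_x=\frac{\omega}{\omega+d_x}P_x\quad\text{for singular }x.
\label{G}
\end{equation}

In $X_2$ we have $g'(U)=rT_1+r^2T_2+r^3T_3+\Oh(r^4)$, with
$T_m\in\mathcal{P}_m$. For singular $x$ define a real number $\mu_x(\Omega)$ by
\[
P_xG(T_2+T_1GT_1)GP_x=\mu_xP_x .
\]
This formula involves only the block $(D_x+P_x)^{-1}$ and the blocks
$D_y^{-1}$ at the neighbors $y$ of $x$. By Lemma~\ref{sep}, these neighbors are
regular for as long as $x$ is singular. Each of these blocks $G_y$ satisfies
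$\partial_\Omega G_y=-G_yD'_yG_y$, with $\|D_y'\|\leq Cj^2$. Hence
\begin{equation}
|\partial_\Omega^m\mu_x|\leq C_mj^{2m}\qquad(m\geq0). \label{mu}
\end{equation}

Let $I_x$ be the set of $r\in(0,r_0]$ such that $x$ is singular for
$\Omega(r)$. It is a relatively open interval, because $\Omega(r)$ is
monotone. On $I_x$ define the \emph{corrected divisor}
\[
\delta_x(r)=\frac{d_x}{\omega+d_x}-r^2\mu_x .
\]
Choose a smooth function $\chi:\mathbb{R}\to[0,1]$ that equals $1$ on $[-1,1]$
and vanishes outside $(-2,2)$, and set
\[
W(r)=ir^3\sum_{x\ \mathrm{singular}}\chi\big(\delta_x(r)/r^3\big)P_x .
\]

\begin{proof}[Proof of (h1)]
By \eqref{G}, the operator $D+P-g'(U)-b$ has an inverse $R$ given by a Neumann
series. Keeping $G$ fixed, we expand
\[
R=G+rR_1+r^2R_2+r^3R_3+\Oh(r^4),
\]
where $R_m$ is the sum of the products $GT_{m_1}G\cdots T_{m_l}G$ with
$m_1+\dots+m_l=m$. The operator $R_m$ moves a site by a distance of at most
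$m$, and changes $j$ by an amount congruent to $m$ modulo $2$. By
Lemma~\ref{sep},
\[
PR_1P=PR_3P=0,\qquad PR_2P=\sum_{x\ \mathrm{singular}}\mu_xP_x .
\]

The equation $(H-g'(U)-b)w=h$ is equivalent to $w=R(h+(P-W)w)$. As $W=WP$, it
is equivalent to the following pair of equations for $w$ and $z\in PX_\sigma$:
\[
w=R\big(h+(P-W)z\big),\qquad Sz=PRh,\qquad\text{where }S=P-PRP+PRW .
\]
The expansion of $R$, together with \eqref{G} and $\|W\|\leq r^3$, gives
\[
S=\sum_{x\ \mathrm{singular}}\Big(\delta_x+\frac{i\omega r^3}{\omega+d_x}\,
\chi(\delta_x/r^3)\Big)P_x+\Oh(r^4)
\]
in operator norm. Each coefficient in the sum has modulus at least $2r^3/3$:
use its real part if $|\delta_x|\geq r^3$, and its imaginary part otherwise.
So $S$ is invertible on $PX_\sigma$ for small $r$, with
$\|S^{-1}\|\leq2r^{-3}$.
\end{proof}

\begin{proof}[Proof of (h2)]
The coefficient of $P_x$ in $W$ vanishes unless $|\delta_x|<2r^3$, and this
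forces $|d_x|\leq Cr^2<d_*/2$. Extended by zero outside $I_x$, the coefficient
is therefore smooth on $(0,r_0]$. By \eqref{mu}, its $m$th derivative is at
most $C_m(j/r)^{4m}$. The blocks of $D(\Omega(r))$ and their derivatives also
grow polynomially in $j+k$. The factor $e^{-(\sigma-\sigma')(j+k)}$ absorbs
every such polynomial.
\end{proof}

\section{The branch of standing waves}

\subsection{Whitney regularity}

\begin{lemma}
\label{smooth}The solution $w(r)$ of \eqref{psi}, extended by $w(0)=0$, is a
$C^\infty$ map from $[0,r_0]$ to $X_1$.
\end{lemma}

\begin{proof}
In this proof all indices $\sigma,\sigma'$ lie in $[1,2)$, and a dot denotes
$d/dr$. Fix $r>0$ and let $\rho$ be close to $r$. Since
$\Psi(\rho,w(\rho))=\Psi(r,w(r))=0$,
\[
A_\rho\big(w(\rho)-w(r)\big)=\Psi(r,w(\rho))-\Psi(\rho,w(\rho)),
\]
where
\[
A_\rho=H(r)-\int_0^1g'\big(U(r)+\theta w(\rho)+(1-\theta)w(r)\big)\,d\theta .
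\]
By (h1), $\|A_\rho^{-1}\|\leq Cr^{-3}$ on every $X_\sigma$. By (h2), the right
side is $\Oh(|\rho-r|)$ in every $X_\sigma$. Hence $w$ is continuous in every
$X_\sigma$. Dividing by $\rho-r$ and letting $\rho\to r$, we obtain
\begin{equation}
\dot w=-\mathcal{A}^{-1}\Big(\dot Hw-\big(g'(U+w)-g'(U)\big)\dot U+\dot E\Big),
\qquad\mathcal{A}=H-g'(U+w). \label{wdot}
\end{equation}

Call a function on $(0,r_0]$ \emph{$m$-flat} if it is $C^m$ in every
$X_\sigma$ and its derivatives of orders $0,\dots,m$ are $\Oh(r^\infty)$. Call
a family of operators \emph{$m$-moderate} if it is $C^m$ in
$\mathcal{L}(X_\sigma,X_{\sigma'})$ for all $\sigma'<\sigma$ and its
derivatives of orders $0,\dots,m$ are bounded by constants times powers of
$1/r$. Passing through an intermediate index shows that products of
$m$-moderate families are $m$-moderate, and that such families preserve
$m$-flat functions.

By \eqref{wsmall}, $w$ is $0$-flat. Suppose that it is $m$-flat. Then the
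bracket in \eqref{wdot} is $m$-flat and $\mathcal{A}$ is $m$-moderate, by (h2)
and Lemma~\ref{approx}. The bound (h1) and the identity
\[
\mathcal{A}(\rho)^{-1}-\mathcal{A}(r)^{-1}
=-\mathcal{A}(\rho)^{-1}\big(\mathcal{A}(\rho)-\mathcal{A}(r)\big)\mathcal{A}(r)^{-1}
\]
show that $\mathcal{A}^{-1}$ is $0$-moderate and, if $m\geq1$, has derivative
$-\mathcal{A}^{-1}\dot{\mathcal{A}}\mathcal{A}^{-1}$. Repeated use of this
formula shows that $\mathcal{A}^{-1}$ is $m$-moderate. By \eqref{wdot},
$\dot w$ is $m$-flat, so $w$ is $(m+1)$-flat. Thus $w$ is smooth for $r>0$,
and all its derivatives tend to zero as $r\to0$.
\end{proof}

\subsection{Measure of the good parameters}

The operator $W(r)$ vanishes outside the relatively open set
\[
\mathcal{B}=\bigcup_x\mathcal{B}_x,\qquad
\mathcal{B}_x=\{r\in I_x:|\delta_x(r)|<2r^3\}.
\]
We first show that the site of the kernel contributes nothing.

\begin{lemma}
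\label{kernel}For $x=(1,1)$ we have
$\delta_x(r)=-4\Omega_0\Omega_2r^2/\omega+\Oh(r^4)$.
\end{lemma}

\begin{proof}
Here $d_x=\Omega^2-\Omega_0^2$. By \eqref{G},
\[
P_xGD=P_x-P_xGP_x=\frac{d_x}{\omega+d_x}P_x .
\]
Apply this to $U_1$, use $DU_1=(\Omega-\Omega_0)D'U_1$, divide by
$\Omega-\Omega_0$, and let $\Omega\to\Omega_0$. At $\Omega=\Omega_0$ we find
\[
P_xGD_0=0,\qquad P_xGD'U_1=\frac{2\Omega_0}{\omega}P_xU_1 .
\]
At this frequency $GP_xU_1=U_1$, since $D_0U_1=0$. Moreover $T_1=2\kappa U_1$
and $T_2=\kappa(2U_2-3U_1^2)$. The neighbors of $x$ are regular, so
\eqref{orders} gives $GT_1U_1=2U_2$, and then
\[
(T_2+T_1GT_1)U_1=3\kappa(2U_1U_2-U_1^3)=3(D_0U_3+\Omega_2D'U_1).
\]
Applying $P_xG$ and using $P_xU_1\neq0$, we get
$\mu_x(\Omega_0)=6\Omega_0\Omega_2/\omega$. Finally,
$d_x/(\omega+d_x)=2\Omega_0\Omega_2r^2/\omega+\Oh(r^4)$.
\end{proof}

\begin{proof}[Proof of (h3)]
We have $\partial_\Omega d_x=2\Omega j^2$ and
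$\dot\Omega=2\Omega_2r+\Oh(r^3)$ with $\Omega_2\neq0$. By \eqref{mu}, on $I_x$,
\[
|\dot\delta_x|\geq cj^2r-Cr-Cj^2r^3 .
\]
So there is a constant $J$ such that, for $j>J$ and small $r_0$, the function
$\delta_x$ is monotone on the interval $I_x$ with $|\dot\delta_x|\geq cj^2r/2$.
For these sites
\[
|\mathcal{B}_x\cap[\rho/2,\rho]|\leq C\rho^2/j^2 .
\]
A site with $I_x\neq\emptyset$ satisfies $k^2\leq Cj$. In particular only
finitely many such sites have $j\leq J$. For them $\mathcal{B}_x$ is empty when
$r_0$ is small, by \eqref{nonres} and Lemma~\ref{kernel}. Therefore
\[
|\mathcal{B}\cap[\rho/2,\rho]|\leq C\rho^2\sum_{j>J}j^{1/2}j^{-2}\leq C\rho^2 .
\]
Summing over $\rho,\rho/2,\rho/4,\dots$ gives (h3).
\end{proof}

\subsection{Non-degeneracy of the branch}

\begin{proposition}
\label{twist}For $\omega>0$ and $\kappa=\pm\omega$,
\[
\Omega_2=-\frac{\omega^2}{\sqrt{1+2\omega}}
\left(\frac{\omega+14}{12(\omega+2)}+\frac98(\omega-\kappa)\right)<0 .
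\]
\end{proposition}

\begin{proof}
The operator $D_0$ maps $(\alpha\cos jt+i\beta\sin jt)\cos ks$ to
\[
\Big(\big((k^2+2\omega)\alpha+\Omega_0j\beta\big)\cos jt
-i(\Omega_0j\alpha+k^2\beta)\sin jt\Big)\cos ks .
\]
Since
\[
U_1^2=\tfrac12(1+\cos2s)\big(-\omega+(1+\omega)\cos2t-i\Omega_0\sin2t\big),
\]
the first equation in \eqref{orders} gives $U_2=\kappa h$, where
\[
h=-\frac14-\frac{\omega\cos2s}{4(\omega+2)}
+\frac14\Big(\cos2t+\frac{i\sin2t}{\Omega_0}\Big)
+\frac{\cos2s}{12}(\cos2t+i\Omega_0\sin2t).
\]
Consequently $\langle U_1^4\rangle=\frac{9}{16}\omega^2$ and
\[
\langle U_1^2h\rangle=\frac{\omega}{8}+\frac{\omega^2}{16(\omega+2)}
+\frac{\omega+2}{16}+\frac{3\omega+2}{96}
=\frac{9\omega}{32}+\frac{\omega+14}{48(\omega+2)} .
\]
Multiply the second equation in \eqref{orders} by $U_1$ and take the mean. By
\eqref{transv},
$-\Omega_0\Omega_2/2=2\omega^2\langle U_1^2h\rangle-\kappa\langle U_1^4\rangle$,
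which is the stated formula.
\end{proof}

This value differs from the one in the arXiv text of \cite{CGY}, which
vanishes at one frequency. The calculation there interchanges complex
conjugation with the inverse of the linearized operator, and these do not
commute. The exceptional frequency does not occur for either sign of $\kappa$.

\medskip
\begin{proof}[Proof of Theorem \ref{main}]
For $r$ in the compact set $[0,r_0]\setminus\mathcal{B}$, Section 2 provides
the symmetric solution $u=U(r)+w(r)\in X_2$ with frequency $\Omega(r)$. The
expansions follow from Lemma~\ref{approx}, \eqref{wsmall} and
Proposition~\ref{twist}, and the regularity in $r$ from Lemma~\ref{smooth}.

To obtain a Cantor set, remove in addition a dense open subset of measure at
most $4^{-m}$ from each interval $(2^{-m-1},2^{-m})$. What remains is compact
and nowhere dense. By the Cantor-Bendixson theorem, it is the union of a
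perfect set $\mathcal{C}$ and a countable set. By (h3),
$|[0,\rho]\setminus\mathcal{C}|\leq C\rho^2$ for all $\rho\leq r_0$.
\end{proof}

\end{document}
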